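\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{cond}{Condition}
\renewcommand{\thecond}{\Alph{cond}}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ME}{\mathcal{ME}}

\title{Identifiability of meta-elliptical copula generators\\
through conditional medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derumigny and Fermanian showed, by means of a nonlinear differential equation,
that a meta-elliptical copula determines its density generator up to scale,
under smoothness conditions and when the correlation matrix is not the
identity. We give a short proof that needs no smoothness. Conditional medians
of an elliptical vector are linear, and medians commute with increasing maps.
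Iterating the median regression curve of the copula therefore returns the
hidden marginal quantile function, and with it the generator. A second short
argument gives their result for the identity matrix under weaker assumptions.
\end{abstract}

\section{Introduction}

An elliptical distribution is a linear image of a rotation-invariant one
\cite{CHS}. Fix $d\ge2$, a positive definite correlation matrix $\Sigma$, and
a measurable map $g:[0,\infty)\to[0,\infty]$ with
\begin{equation}\label{norm}
 s_d\int_0^\infty r^{d-1}g(r^2)\,dr=1,\qquad s_k:=2\pi^{k/2}/\Gamma(k/2).
\end{equation}
Such a map is a \emph{generator}. We write $X\sim\E_d(\Sigma,g)$ when $X$ has
the density $|\Sigma|^{-1/2}g(x^\top\Sigma^{-1}x)$ on $\R^d$. Each component of
$X$ then has the even density
\begin{equation}\label{marg}
 f_g(x)=s_{d-1}\int_0^\infty g(x^2+r^2)\,r^{d-2}\,dr,
\end{equation}
with cdf $F_g$ and quantile function $Q_g$. The law of
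$U:=(F_g(X_1),\dots,F_g(X_d))$ is the meta-elliptical copula
$\ME_d(\Sigma,g)$.

These copulas were studied in \cite{FFK,AGR}, and the difficulty of estimating
$g$ was pointed out in \cite{Genest}. Whether the copula determines $g$ at all
is the question addressed by Derumigny and Fermanian \cite{DF}. Their main
theorem \cite[Proposition~3]{DF} gives a positive answer, up to scale, when
$\Sigma\ne I_d$. They differentiate the copula density in two directions,
eliminate $g'$ to reach a second-order equation for $F_g$, apply the
Cauchy--Lipschitz theorem near zero, and extend the uniqueness by continuation.
We know of no other proof.

Our proof fits in one display. If $\rho=\Sigma_{ij}\neq0$ and $m(u)$ is the
median of $U_j$ given $U_i=u$, then
\[
 m(F_g(x))=F_g(\rho x),\qquad\text{hence}\qquad
 m^{\circ n}(F_g(x))=F_g(\rho^nx)=\tfrac12+f_g(0)\,\rho^nx+o(\rho^n),
\]
where $m^{\circ n}$ is the $n$-th iterate of $m$. Since $m$ and $\rho$ depend
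on the copula only, $x$ can be read off from $F_g(x)$ once the scale $f_g(0)$
is fixed.

Both ingredients are classical. See \cite{CHS,Croux} for conditional laws and
medians in elliptical models, and \cite{Nelsen,BC} for median and quantile
regression curves of copulas. The first identity above is Schr\"oder's
functional equation, and solving it by iteration is due to Koenigs
\cite{Koenigs}. The closest precedent we know in copula theory is the recovery
of an Archimedean generator from the diagonal section, which goes back to Frank
and rests on the same equation; see \cite{AFS,Wysocki}. Our contribution is to
notice that the median curve does this job for meta-elliptical copulas.

Section~\ref{sec:id} contains the proof, followed by the case $\Sigma=I_d$.
The appendix checks one elementary limit, which is needed only for generators
outside the scope of \cite{DF}. No result of \cite{DF} is used.

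\section{Identifiability of meta-elliptical copulas}\label{sec:id}

Write $X=AY$, where $Y\sim\E_d(I_d,g)$ and $AA^\top=\Sigma$. For $i\ne j$, rows
$i$ and $j$ of $A$ are unit vectors with inner product
$\rho:=\Sigma_{ij}\in(-1,1)$. The law of $Y$ is invariant under orthogonal
maps, so we may choose $A$ such that
\begin{equation}\label{rep}
 X_i=Y_1,\qquad X_j=\rho Y_1+\sqrt{1-\rho^2}\,Y_2 .
\end{equation}
The identifiability of $\Sigma$ is well known. It follows from Sheppard's
quadrant formula \cite{Sheppard}, whose proof we recall.

\begin{prop}\label{prop:sigma}
The copula $\ME_d(\Sigma,g)$ determines $\Sigma$, whatever the generator $g$.
\end{prop}

\begin{proof}[\bf Proof of Proposition~\ref{prop:sigma}]
By \eqref{rep}, the event $\{X_i>0,X_j>0\}$ says that $(Y_1,Y_2)$ lies in a
sector of angle $\pi-\arccos\rho$. Thus
$P(U_i>\frac12,\,U_j>\frac12)=(\pi-\arccos\rho)/(2\pi)$.
\end{proof}

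The generator can be identified only up to scale. Indeed, multiplying $X$ by
$\lambda>0$ preserves the copula, replaces $g(t)$ by
$\lambda^{-d}g(t/\lambda^2)$ and divides $f_g(0)$ by $\lambda$. As in
\cite{DF}, we fix the scale by prescribing a number $b\in(0,\infty)$ and
requiring
\begin{equation}\label{scale}
 f_g(0)=\frac{\pi^{(d-1)/2}}{\Gamma((d-1)/2)}
 \int_0^\infty g(s)\,s^{(d-3)/2}\,ds=b .
\end{equation}
Let $a_g:=\sup\{t>0:g(t^2)>0\}\in(0,\infty]$. Apart from \eqref{scale}, we need
only that the support of $g$ has no gap.

\begin{cond}\label{condA}
The generator $g$ is positive on $(0,a_g^2)$.
\end{cond}

In \cite{DF}, a generator is called \emph{regular} if $t\mapsto g(t^2)$ is
positive and differentiable on $(-a_g,a_g)$, and $f_g$ is finite and
differentiable on $\R$. Regular generators satisfy Condition~\ref{condA} and
are continuous on $[0,a_g^2)$.

\begin{prop}\label{prop:main}
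Let $g_1,g_2$ satisfy Condition~\ref{condA} and \eqref{scale} with the same
$b$. Suppose that
\[
 \ME_d(\Sigma_1,g_1)=\ME_d(\Sigma_2,g_2),\qquad \Sigma_1\ne I_d .
\]
Then $\Sigma_1=\Sigma_2$, $a_{g_1}=a_{g_2}=:a$, and $g_1=g_2$ almost
everywhere. If both generators are continuous on $[0,a^2)$, in particular if
they are regular, they agree at every point of $[0,a^2)$.
\end{prop}

This contains \cite[Proposition~3]{DF}. That result assumes regular
generators. It also asks that a bivariate section of the copula density be
partially differentiable, with logarithmic derivatives that are locally
Lipschitz along a line. These hypotheses are not needed here.

\begin{example}
The generators proportional to $t/(1+t^3)$ and $t^2e^{-t^2}$, with $d=2$, are
used in the simulations of \cite{DF}. They are not regular, because they vanish
at zero, and identifiability in that case is left there as a conjecture. After
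rescaling they satisfy \eqref{scale}, so Proposition~\ref{prop:main} covers
them.
\end{example}

\begin{proof}[\bf Proof of Proposition~\ref{prop:main}]
Let $(\Sigma,g)$ be either of the two couples. We reconstruct it from $b$ and
the law of $U$. Proposition~\ref{prop:sigma} gives $\Sigma$. Choose $i\ne j$
with $\rho:=\Sigma_{ij}\neq0$, and put $a:=a_g$, $F:=F_g$. By \eqref{marg},
$f_g$ is positive on $(-a,a)$ and zero outside $[-a,a]$. So $F$ is an
increasing homeomorphism from $(-a,a)$ onto $(0,1)$, with inverse $Q_g$.
Moreover $F(0)=1/2$ and $F'(0)=b$. (The last equality is immediate when $f_g$
is continuous, as it is for regular $g$. The appendix gives the general case.)

Given $Y_1=x\in(-a,a)$, the vector $(Y_2,\dots,Y_d)$ has a density proportional
to $g(x^2+\|z\|^2)$, which is even in $z$ and positive for small $z\ne0$. Hence
$0$ is the only conditional median of $Y_2$. By \eqref{rep}, $\rho x$ is the
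only conditional median of $X_j$, and so $F(\rho x)$ is the only conditional
median of $U_j=F(X_j)$. Define the continuous map $m:(0,1)\to(0,1)$ by
\begin{equation}\label{schroeder}
 m(F(x))=F(\rho x),\qquad |x|<a .
\end{equation}
We have shown that, for almost every $u$, $m(u)$ is the unique median of $U_j$
given $U_i=u$. Being continuous, $m$ is determined everywhere by the law of $U$.

Iterating \eqref{schroeder} and using $0<|\rho|<1$, we obtain
$m^{\circ n}(F(x))=F(\rho^nx)=\frac12+b\rho^nx+o(\rho^n)$. In other words,
\begin{equation}\label{formula}
 Q_g(u)=\lim_{n\to\infty}\frac{m^{\circ n}(u)-1/2}{b\,\rho^n},
 \qquad 0<u<1 .
\end{equation}
Thus $Q_g$ is determined, and so is $a=Q_g(1-)$. So is the law of
$\Sigma^{-1/2}X=\Sigma^{-1/2}(Q_g(U_1),\dots,Q_g(U_d))^\top$, whose density is
$g(\|y\|^2)$. This determines $g$ almost everywhere, and at every point of
$[0,a^2)$ if $g$ is continuous there.
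\end{proof}

\begin{rem}
It is noted in \cite{DF} that, for regular $g$ and known $\Sigma$ and $b$, one
section of the copula density is enough. The same argument gives this. Let
$K:=\Sigma^{-1}$ and take $i\ne j$ with $K_{ij}\ne0$ and $K_{ii}\le K_{jj}$.
Put $r:=-K_{ij}/K_{jj}$ and $\gamma:=K_{ii}-r^2K_{jj}$, so that $0<|r|<1$ and
$\gamma>0$. Let $c_{ij}$ be the copula density with all arguments except the
$i$-th and $j$-th set to $1/2$. For $|x|,|y|<a$,
\begin{equation}\label{section}
 c_{ij}(F(x),F(y))\,f_g(x)f_g(y)
 =|\Sigma|^{-1/2}\,b^{2-d}\,g\big(\gamma x^2+K_{jj}(y-rx)^2\big).
\end{equation}
The argument of $g$ is at least $\max(x^2,y^2)$, since $\Sigma$ has unit
diagonal, so the restriction $|x|,|y|<a$ cuts off no mass. The measure
$c_{ij}(F(x),v)\,dv$ is therefore nonzero exactly when $\gamma x^2<a^2$. It is
then finite, because $g$ is continuous at $\gamma x^2$ and
$f_g(\sqrt\gamma\,x)<\infty$, and by symmetry its only median is $F(rx)$. So
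$c_{ij}$ determines the interval $J:=\{F(x):\gamma x^2<a^2\}$ and the map
$F(x)\mapsto F(rx)$ on $J$. Formula \eqref{formula}, with this map for $m$ and
with $r$ for $\rho$, gives $Q_g$ on $J$. Hence $F$ and $f_g$ are known on
$\{\gamma x^2<a^2\}$, and setting $y=rx$ in \eqref{section} gives $g$ on
$[0,a^2)$.
\end{rem}

When $\Sigma=I_d$, the median curve is constant and carries no information.
For this case we keep the idea of \cite{DF} of sending one coordinate to
infinity, but we apply it to a ratio of densities.

\begin{cond}\label{condB}
The generator $g$ is finite, positive and continuous on $(0,\infty)$, and $f_g$
is finite and continuous on $\R$. There is a real number $\psi_g$ such that,
for every $s>0$, $g(t+s)/g(t)\to e^{\psi_gs}$ as $t\to\infty$.
\end{cond}

\begin{prop}\label{prop:id}
Let $g_1,g_2$ satisfy Condition~\ref{condB} and \eqref{scale} with the same
$b$. If $\ME_d(I_d,g_1)=\ME_d(\Sigma_2,g_2)$, then $\Sigma_2=I_d$ and $g_1=g_2$
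on $(0,\infty)$. The equality extends to zero if both generators are continuous
there.
\end{prop}

This contains \cite[Proposition~4]{DF}. There the generators are regular with
$a_g=\infty$, and $g'/g$ has a finite limit at infinity, which implies
Condition~\ref{condB} by the mean value theorem. That result also assumes that
the limit is the same for $g_1$ and $g_2$, and imposes a Lipschitz condition on
the copula. We need neither.

\begin{proof}[\bf Proof of Proposition~\ref{prop:id}]
Proposition~\ref{prop:sigma} gives $\Sigma_2=I_d$. Write $\psi_k:=\psi_{g_k}$
and assume, by symmetry, that $\psi_1\ge\psi_2$. The map
$T:=Q_{g_2}\circ F_{g_1}$ is an odd increasing $C^1$ diffeomorphism of $\R$,
with $T'(0)=b/b=1$. Applied to each coordinate, it carries $\E_d(I_d,g_1)$ to
$\E_d(I_d,g_2)$. The corresponding identity between densities holds at every
nonzero point, by continuity. At $(x,y,0,\dots,0)\neq0$ it reads
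\begin{equation}\label{cv}
 g_1(x^2+y^2)=g_2\big(T(x)^2+T(y)^2\big)\,T'(x)\,T'(y).
\end{equation}
Divide \eqref{cv} by its value at $x=0$ and let $y\to\infty$. This gives
$e^{\psi_1x^2}=e^{\psi_2T(x)^2}T'(x)$, that is,
\[
 \int_0^xe^{\psi_1t^2}\,dt=\int_0^{T(x)}e^{\psi_2t^2}\,dt .
\]
Since $\psi_1\ge\psi_2$, we get $T(x)\ge x$ for $x\ge0$. Now use \eqref{norm}
for both generators, substitute $r=T(x)$, and apply \eqref{cv} with $y=0$:
\[
 \int_0^\infty x^{d-1}g_1(x^2)\,dx=\int_0^\infty r^{d-1}g_2(r^2)\,dr
 =\int_0^\infty T(x)^{d-1}g_1(x^2)\,dx .
\]
As $g_1>0$, this forces $T(x)=x$ for all $x\geq0$. Then \eqref{cv} gives
$g_1=g_2$ on $(0,\infty)$.
\end{proof}

\section{Conclusion}

One nonzero correlation and the associated median curve give the hidden margin
of a meta-elliptical copula through the explicit formula \eqref{formula}. This
proves the identifiability theorem of \cite{DF} without differentiating the
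copula density, and extends it to generators that are discontinuous or vanish
at zero. We have not treated generators with gaps in their support or with
$f_g(0)=\infty$, nor the case $\Sigma=I_d$ outside Condition~\ref{condB}. These
cases also lie outside Propositions~3 and~4 of \cite{DF}. Whether
\eqref{formula} leads to a useful estimator remains to be studied.

\begin{thebibliography}{99}

\bibitem{AGR} B.~Abdous, C.~Genest, B.~R\'emillard, Dependence properties of
meta-elliptical distributions, in: Statistical Modeling and Analysis for
Complex Data Problems, Springer, New York, 2005, pp.~1--15.

\bibitem{AFS} C.~Alsina, M.~J.~Frank, B.~Schweizer, Associative Functions:
Triangular Norms and Copulas, World Scientific, Singapore, 2006.

\bibitem{BC} C.~Bernard, C.~Czado, Conditional quantiles and tail dependence,
J. Multivariate Anal. 138 (2015) 104--126.

\bibitem{CHS} S.~Cambanis, S.~Huang, G.~Simons, On the theory of elliptically
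contoured distributions, J. Multivariate Anal. 11 (1981) 368--385.

\bibitem{Croux} C.~Croux, C.~Dehon, P.~Rousseeuw, S.~Van Aelst, Robust
estimation of the conditional median function at elliptical models, Statist.
Probab. Lett. 51 (2001) 361--368.

\bibitem{DF} A.~Derumigny, J.-D.~Fermanian, Identifiability and estimation of
meta-elliptical copula generators, J. Multivariate Anal. 190 (2022) 104962.
Statements are numbered as in arXiv:2106.12367.

\bibitem{FFK} H.-B.~Fang, K.-T.~Fang, S.~Kotz, The meta-elliptical
distributions with given marginals, J. Multivariate Anal. 82 (2002) 1--16.

\bibitem{Genest} C.~Genest, A.-C.~Favre, J.~B\'eliveau, C.~Jacques,
Metaelliptical copulas and their use in frequency analysis of multivariate
hydrological data, Water Resour. Res. 43 (2007) W09401.

\bibitem{Koenigs} G.~Koenigs, Recherches sur les int\'egrales de certaines
\'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. (3) 1 (1884),
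suppl\'ement, 3--41.

\bibitem{Nelsen} R.~B.~Nelsen, An Introduction to Copulas, 2nd ed., Springer,
New York, 2006.

\bibitem{Sheppard} W.~F.~Sheppard, On the application of the theory of error to
cases of normal distribution and normal correlation, Philos. Trans. Roy. Soc.
London A 192 (1899) 101--167.

\bibitem{Wysocki} W.~Wysocki, Characterizations of Archimedean $n$-copulas,
Kybernetika 51 (2015) 212--230.

\end{thebibliography}

\appendix
\section{The slope of the marginal cdf at zero}

We check that $F_g'(0)=f_g(0)$ whenever $f_g(0)$ is finite, with no continuity
assumption. For $t>0$, the zone $\{0<v_1\le t\}$ of the unit sphere of $\R^d$
has area
\[
 h(t)=s_{d-1}\int_0^{\min(t,1)}(1-w^2)^{(d-3)/2}\,dw .
\]
The ratio $h(t)/t$ is bounded on $(0,\infty)$ and tends to $s_{d-1}$ as
$t\downarrow0$. Polar coordinates and dominated convergence give, as
$x\downarrow0$,
\[
 \frac{F_g(x)-1/2}{x}
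 =\int_0^\infty g(r^2)\,r^{d-2}\,\frac{h(x/r)}{x/r}\,dr
 \longrightarrow s_{d-1}\int_0^\infty g(r^2)\,r^{d-2}\,dr=f_g(0).
\]
The left derivative is the same, because $F_g-1/2$ is odd.

\end{document}
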